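\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\hP}{\dot P}
\newcommand{\les}{\lesssim}
\newcommand{\Om}{|\Omega|}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Rotating Navier-Stokes equations]{Local smoothing for inertial waves and the rotating Navier-Stokes equations in $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Navier-Stokes equations with the Coriolis force are globally well-posed for small data in $L^3$, uniformly in the speed of rotation. This answers a question of Chen, Miao and Zhang. The linear semigroup is not uniformly bounded on $L^3$, and the proof replaces its fixed-time estimates by linear and bilinear local smoothing estimates. We also obtain global bounded solutions in $L^p$-type Besov spaces for $2\le p<9$. Apart from endpoints, both the range of $p$ and the low-frequency condition are optimal for boundedness.
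\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid in a rotating frame is governed by diffusion at small scales and by inertial waves at large scales. For data in $L^2$-type spaces the waves are helpful, because they disperse. For slowly decaying data they are an obstacle, because they can arrive from far away and focus. In this paper we show that focusing is too brief to break the small data theory in $L^3$, and we determine the Besov spaces in which it can make small solutions large.

\subsection{The rotating Navier-Stokes equations}

For $\Omega\in\R$, consider the Cauchy problem on $\R^3$
\begin{equation}\label{eq:NSC}
\left\{
\begin{aligned}
&\partial_tu-\Delta u+\Omega\, e_3\times u+u\cdot\nabla u+\nabla\pi=0,\\
&\Div u=0,\qquad u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
All initial data are real and divergence-free. Let $\PP$ be the Leray projector, and put
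\[
\omega(\xi)=\frac{\xi_3}{|\xi|},\qquad \Pi_\pm=\tfrac12\big(\PP\pm|D|^{-1}\operatorname{curl}\big),\qquad \cR f=\PP(e_3\times\PP f).
\]
The operators $\Pi_\pm$ are orthogonal projectors, and $\cR=-i\omega(D)(\Pi_+-\Pi_-)$. Hence the linear equation is solved by the Stokes-Coriolis semigroup
\[
G(t)=e^{t\Delta}W(t),\qquad W(t)=\sum_\pm e^{\pm i\Omega t\omega(D)}\Pi_\pm,
\]
and the integral form of \eqref{eq:NSC} is
\begin{equation}\label{eq:mild}
u=G(t)u_0+B(u,u),\qquad B(u,v)(t)=-\int_0^tG(t-s)\Div(u\otimes v)(s)\,ds.
\end{equation}

Since $\cR$ is bounded on $L^p$ for $1<p<\infty$, Kato's argument \cite{Kato} applies on bounded time intervals (see \cite{CMZ}). We recall the resulting standard facts. For $u_0\in L^3$, equation \eqref{eq:mild} has a unique maximal solution $u\in C([0,T^*);L^3)$ such that $t^{1/4}u$ belongs to $C([0,T^*);L^6)$ and vanishes at $t=0$. We call it the \emph{Kato solution}. For small times it is the limit of the Picard iterates. It is bounded on compact subintervals of $(0,T^*)$, and it stays in $H^\infty$ if $u_0\in H^\infty$. If $T^*<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\to T^*$.

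\subsection{Semigroup estimates}

Kato's global argument does not apply, because $G(t)$ is not uniformly bounded on $L^p$ when $p\ne2$ and $\Omega\neq 0$; see \cite{DPV,CMZ}. At frequency $2^k$ and for $p\ge2$, the norm of $W(t)$ on $L^p$ is of size
\begin{equation}\label{eq:fixed}
(1+\Om t)^{\frac32-\frac3p}.
\end{equation}
Viscosity acts only after the time $4^{-k}$, so this loss is unbounded as $k\to-\infty$.

Chen and Guo \cite{CG} met a similar loss for the heat-wave semigroup $e^{t\Delta+it|D|}$, which describes the low frequencies of compressible flows. Their idea is to regard the heat factor as a cutoff in time, to arrange the nonlinear estimates so that they need only $L^2_t$ norms, and then to reduce the loss by local smoothing. We apply this idea to inertial waves. The estimates for the wave equation used in \cite{CG} do not apply to the phase $\omega$. In their place we prove, for $2\le p\le\infty$,
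\begin{equation}\label{eq:LS}
\sup_{x}\Big(\frac1t\int_0^t|W(s)\hP_kf(x)|^2ds\Big)^{1/2}\les 2^{3k/p}(1+\Om t)^{1-\frac3p}\|\hP_kf\|_{p},
\end{equation}
together with a bilinear version. The exponent is smaller by $\frac12$ than in \eqref{eq:fixed}, and it vanishes at $p=3$.

\subsection{Main results and strategy of proof}

For $\Omega=0$, small data give global solutions in $L^3$ \cite{Kato}, in $\dot B^{3/p-1}_{p,\infty}$ with $p<\infty$ \cite{Cannone}, and in $BMO^{-1}$ \cite{KT}. For \eqref{eq:NSC}, smallness conditions independent of $\Omega$ were obtained by Giga, Inui, Mahalov and Saal \cite{GIMS} for Fourier transforms of measures, by Hieber and Shibata \cite{HS} in $H^{1/2}$, and in \cite{KY,IT14} in Fourier-Besov spaces. The group $W(t)$ is uniformly bounded on each of these spaces, and none of them contains $L^3$.

Chen, Miao and Zhang \cite{CMZ} treated hybrid Besov spaces, with low frequencies in $L^2$ and high frequencies in $L^p$, $2\le p\le4$. In their introduction they posed the problem of whether the Kato solution is global for small data in $L^3$. Recently Guo, Song and Yang \cite{GSY} extended the hybrid theory to $p<5$, and noted that the problem in optimal Besov spaces remains open.

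Fast rotation also gives global solutions for large data \cite{CDGG}. Iwabuchi and Takada \cite{IT13} and Koh, Lee and Takada \cite{KLT2} showed that the condition
\begin{equation}\label{eq:fast}
\|u_0\|_{\dot H^s}\le\delta\,\Om^{\frac s2-\frac14}
\end{equation}
suffices, the latter for $\frac12<s<\frac9{10}$.

Our strategy is as follows. By time $t$, a wave of frequency $2^k$ has moved a distance at most of the order
\begin{equation}\label{eq:rho}
\rho_k(t)=2^{-k}(1+\Om t).
\end{equation}
We measure $\hP_ku(t)$ in $L^2$ on balls of this radius, and in $L^q$ with respect to the centre of the ball. The group $W$ is bounded for this norm up to time $t$, so global $L^2$ estimates can be localized without loss. This localization goes back to the Fefferman-Stein argument for Bochner-Riesz means \cite{Fef}; see \cite{MSS} for $L^p_xL^2_t$ estimates for the wave equation. The global estimate that we localize is a bilinear $L^2_{t,x}$ estimate whose constant depends only on the lower frequency. We prove it by the Cauchy-Schwarz method of Klainerman and Machedon \cite{KM}. It then remains to compare the norms at different radii. The interactions of two high frequencies with a low output lead to the condition $q<9$.

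Our first result solves the problem of \cite{CMZ}.

\begin{theorem}\label{thm1}
There are absolute constants $\delta,C>0$ such that, for every $\Omega\in\R$ and every $u_0\in L^3$ with $\varepsilon:=\|u_0\|_3\le\delta$, the Kato solution is global and smooth for $t>0$. For all $t>0$,
\begin{equation}\label{eq:bounds}
\|u(t)\|_\infty\le C\varepsilon\big(t^{-1/2}+\Om^{1/2}\big),\qquad
\sup_{x}\Big(\int_t^{2t}|u(s,x)|^2ds\Big)^{1/2}\le C\varepsilon,
\end{equation}
and $\|u(t)\|_\infty\to0$ as $t\to\infty$. Moreover, for $u_0\in L^3$ of any size, the Kato solution is global when $\Om$ is sufficiently large.
\end{theorem}

For $u_0=\sum_k\hP_ku_0$, define
\[
\|u_0\|_{\Y_{p,\alpha}}=\sup_{k\in\Z}\,2^{k(\frac3p-1)}\big(1+\Om4^{-k}\big)^{\alpha}\|\hP_ku_0\|_p.
\]
Thus $\Y_{p,0}$ is the critical space $\dot B^{3/p-1}_{p,\infty}$, and $\alpha$ affects only the frequencies below $\Om^{1/2}$.

\begin{theorem}\label{thm2}
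Let $\varepsilon$ be either of the following quantities:
\begin{itemize}
\item[(a)] $\varepsilon=\|u_0\|_{\Y_{p,\alpha}}$, where $2\le p<9$, $\alpha\ge1-\frac3p$ and $\alpha>-\frac12$;
\item[(b)] $\varepsilon=\sup_{4^k\le\Om}\|\hP_ku_0\|_3+\sup_{4^k>\Om}2^{k(\frac3p-1)}\|\hP_ku_0\|_p$, where $3\le p<9$.
\end{itemize}
There are $\delta,C>0$, independent of $\Omega$, such that if $\varepsilon\le\delta$, then \eqref{eq:mild} has a global solution which is smooth for $t>0$ and satisfies \eqref{eq:bounds}. The solution is unique in a ball of a space $X_{q,\sigma}$ defined in Section \ref{sec:X}, and it depends on the data in a Lipschitz way.
\end{theorem}

To state the optimality, take $\Omega=1$. For the Kato solution put
\[
\mathcal M(u_0)=\sup_{0<t<T^*}\min(\sqrt t,1)\,\|u(t)\|_\infty.
\]
The first bound in \eqref{eq:bounds} says that $\mathcal M(u_0)\les\varepsilon$.

\begin{theorem}\label{thm3}
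Let $\Omega=1$.
\begin{itemize}
\item[(1)] There is $c>0$ such that, for every small $\varepsilon>0$ and every $T\ge T_0(\varepsilon)$, some Schwartz datum with $\|u_0\|_3\le\varepsilon$ has $\|u(T)\|_\infty\ge c\varepsilon$ and $\|u(T)\|_3\ge c\varepsilon\sqrt T$.
\item[(2)] If $2\le p\le\infty$ and $\alpha<1-\frac3p$, there are Schwartz data with $\|u_0^n\|_{\Y_{p,\alpha}}\to0$ and $\mathcal M(u_0^n)\to\infty$.
\item[(3)] If $p>9$ and $K\ge2$, there are Schwartz data with Fourier support in the set $\{K-1\le|\xi|\le K+1\}$ such that $\|u_0^n\|_p\to0$ and $\mathcal M(u_0^n)\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (b) of Theorem \ref{thm2} raises the ranges $p\le4$ of \cite{CMZ} and $p<5$ of \cite{GSY} to $p<9$. Case (a), with $p=2$ and $\alpha=\frac14-\frac s2$, shows that \eqref{eq:fast} suffices for all $\frac12\le s<\frac32$.
\end{remark}

\begin{remark}
By part (1) of Theorem \ref{thm3}, Kato's bounds for $\|u(t)\|_3$ and $\sqrt t\|u(t)\|_\infty$ are false under rotation, although the second survives as a time average in \eqref{eq:bounds}. By part (2), smallness in $\dot B^{3/p-1}_{p,\infty}$ with $p>3$, and hence smallness in $BMO^{-1}$, gives no bound on $\mathcal M$. By part (3), no low-frequency assumption restores such a bound when $p>9$. The optimality concerns boundedness: we do not claim that these solutions blow up. The endpoints $p=9$ and $(p,\alpha)=(2,-\frac12)$ of Theorem \ref{thm2} are not treated.
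\end{remark}

\medskip
\noindent{\bf Notations and definitions.}

$\bullet$ The constants implicit in $\les$ may depend on the exponents, but never on $\Omega$, on time, or on frequency. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\Om^{-1}=\infty$ if $\Omega=0$.

$\bullet$ $\hP_k=\psi(2^{-k}D)$, $k\in\Z$, is a Littlewood-Paley decomposition, with $\psi$ radial and supported in $\{\frac12\le|\xi|\le2\}$. For time-dependent fields we abbreviate $u_j=\hP_ju$, $u_k=\hP_ku$; the symbol $u_0$ always denotes the datum. We put $A_k=\{2^{k-2}\le|\xi|\le2^{k+2}\}$.

$\bullet$ $L=\partial_t+\Omega\cR$, and $I_k(t)=[t,\,t+\min(t,4^{-k})]$ for $t>0$.

$\bullet$ $w_\rho(x)=(1+|x|^2/\rho^2)^{-1}$, $w_{y,\rho}=w_\rho(\cdot-y)$, and $\cH=\{f:w_1f\in L^2\}$.

$\bullet$ For $2\le q\le\infty$, $\rho>0$ and a time interval $I$, we use the amalgam norms
\[
\|f\|_{q,\rho}=\rho^{-\frac12-\frac3q}\big\|\,\|w_{y,\rho}f\|_2\big\|_{L^q_y},\qquad
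\|F\|_{q,\rho,I}=\big\|\,\|F\|_{L^2_t(I)}\big\|_{q,\rho}.
\]

$\bullet$ In Theorem \ref{thm2}, equation \eqref{eq:mild} is understood after applying each $\hP_k$. The integrals then converge absolutely in $\cH$, so that $u_k(t)\to\hP_ku_0$ in $\cH$ as $t\to0$.

\section{Space-time estimates for the Stokes-Coriolis semigroup}

We first prove global estimates for $L^2$ data, and then localize them. We use the following case of the Strichartz estimates of Koh, Lee and Takada.

\begin{lemma}[\cite{KLT1}]\label{lem:str}
If $\widehat f$ is supported in $A_k$, then $\|e^{it\omega(D)}f\|_{L^4(\R\times\R^3)}\les2^{3k/4}\|f\|_2$.
\end{lemma}

\begin{lemma}[Global estimates]\label{lem:global}
Let $j\le k$, and let $\widehat f$, $\widehat g$ be supported in $A_j$, $A_k$ respectively. For an interval $I$, put $\Lambda=2^{3j/2}\min(|I|,\Om^{-1})^{1/2}$. Then, for all choices of signs,
\begin{align}
\sup_x\|e^{\pm i\Omega t\omega(D)}f(x)\|_{L^2_t(I)}&\les\Lambda\|f\|_2,\label{eq:glin}\\
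\big\|e^{\pm_1i\Omega t\omega(D)}f\cdot e^{\pm_2i\Omega t\omega(D)}g\big\|_{L^2(I\times\R^3)}&\les\Lambda\|f\|_2\|g\|_2.\label{eq:gbil}
\end{align}
\end{lemma}

\begin{proof}
The bounds with $|I|^{1/2}$ follow from Bernstein's inequality. For the bounds with $\Om^{-1/2}$, we rescale time and space so that $\Omega=1$ and $j=0$, and we take $I=\R$.

Suppose that a real function $\Phi$ on $A_0$ satisfies
\begin{equation}\label{eq:sub}
|\{\eta\in A_0:\Phi(\eta)\in J\}|\les|J|\quad\text{for every interval }J.
\end{equation}
Then $\|\widehat\zeta\circ\Phi\|_{L^2(A_0)}\les\|\zeta\|_{L^2(\R)}$ by Plancherel's theorem. By duality,
\begin{equation}\label{eq:dual}
\Big\|\int_{A_0}e^{it\Phi(\eta)}H(\eta)\,d\eta\Big\|_{L^2_t}\les\|H\|_{L^2(A_0)}.
\end{equation}
Write $\eta=r\theta$ with $\theta\in\mathbb S^2$. The area element of the sphere is $d\theta_3\,d\vartheta$, where $\vartheta$ is the longitude. Hence $\Phi=\pm\omega=\pm\theta_3$ satisfies \eqref{eq:sub}, and \eqref{eq:glin} follows.

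To prove \eqref{eq:gbil}, let $k_0$ be a large absolute constant.

{\bf Case 1.} $k\le k_0$. The estimate follows from H\"older's inequality and Lemma \ref{lem:str}.

{\bf Case 2.} $k>k_0$. The spatial Fourier transform of the product vanishes unless $|\xi|\ge2^{k-3}$. Up to a constant and the sign of $t$, it equals the integral in \eqref{eq:dual} with
\[
\Phi(\eta)=\omega(\eta)\pm\omega(\xi-\eta),\qquad H(\eta)=\widehat f(\eta)\widehat g(\xi-\eta).
\]
It suffices to prove \eqref{eq:sub} uniformly in $\xi$, since we can then square \eqref{eq:dual} and integrate in $\xi$.

Fix $r\in[\frac14,4]$. Then $\Phi(r\theta)=\theta_3+h(\theta)$, where the first and second derivatives of $h$ are $O(2^{-k_0})$. On the band $|\theta_3|\le\frac9{10}$ we have $\partial_{\theta_3}\Phi\ge\frac12$. So the part of the band where $\Phi\in J$ has area $O(|J|)$.

Each remaining cap lies in a graph over the disc $\mathbb D=\{|(\theta_1,\theta_2)|\le\frac12\}$. In these coordinates, one of the functions $\Psi=\pm\Phi$ has Hessian at least $\frac12\mathrm{Id}$. Take polar coordinates $(\varrho,\vartheta)$ centred at the point where $\Psi$ attains its minimum over $\mathbb D$. Along each ray in $\mathbb D$ we have $\partial_\varrho\Psi\ge\varrho/2$. Therefore
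\[
\iint_{\mathbb D}\mathbf 1_J(\Psi)\,\varrho\,d\varrho\,d\vartheta\le2\iint_{\mathbb D}\mathbf 1_J(\Psi)\,\partial_\varrho\Psi\,d\varrho\,d\vartheta\le4\pi|J|.
\]
Integration in $r$ gives \eqref{eq:sub}.
\end{proof}

The next lemma expresses the propagation radius \eqref{eq:rho} as a pointwise inequality.

\begin{lemma}[Localization]\label{lem:loc}
There are finitely many smooth matrix-valued functions $\chi_\nu$, supported in $A_0$, with the following property. Let $f\in\cH$, $y\in\R^3$, $s\in\R$ and $\rho\gtrsim\rho_k(|s|)$, and write $w=w_{y,\rho}$. Then, pointwise in $\R^3$,
\begin{equation}\label{eq:point}
w\,|W(s)\hP_kf|\les\sum_{\nu,\pm}\big|e^{\pm i\Omega s\omega(D)}\chi_\nu(2^{-k}D)(w\hP_kf)\big|.
\end{equation}
If also $s\ge0$ and $n\in\{0,1,2\}$, then
\begin{equation}\label{eq:weighted}
\|w\nabla^nG(s)\hP_kf\|_2\les2^{nk}e^{-c4^ks}\min\big(\|wf\|_2,\|w\hP_kf\|_2\big).
\end{equation}
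\end{lemma}

\begin{proof}
The function $P=1/w$ is a quadratic polynomial. For $m\in C_c^\infty$ and $h\in L^2$, the Leibniz formula gives
\[
m(D)(Ph)=\sum_{|\beta|\le2}\frac{(-i)^{|\beta|}}{\beta!}\,\partial^\beta P\cdot(\partial^\beta m)(D)h.
\]
Since $|w\,\partial^\beta P|\les\rho^{-|\beta|}$, it follows that for $g\in\cH$
\begin{equation}\label{eq:leib}
w\,|m(D)g|\les\sum_{|\beta|\le2}\rho^{-|\beta|}\big|(\partial^\beta m)(D)(wg)\big|.
\end{equation}

Let $\tilde\psi$ be smooth, supported in $A_0$, and equal to $1$ near the support of $\psi$. Take $g=\hP_kf$ and $m=e^{\pm i\Omega s\omega}\Pi_\pm\tilde\psi(2^{-k}\cdot)$. The symbols $\omega$ and $\Pi_\pm$ are homogeneous of degree zero. Hence $\rho^{-|\beta|}\partial^\beta m$ is a finite sum of terms
\[
(2^k\rho)^{-|\beta|}(\Omega s)^l\,e^{\pm i\Omega s\omega(\xi)}\chi_\nu(2^{-k}\xi),\qquad 0\le l\le|\beta|.
\]
The coefficients are bounded, which proves \eqref{eq:point}.

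If $m$ is the symbol of $\nabla^nG(s)\hP_k$ or of $\nabla^nG(s)\tilde\psi(2^{-k}D)$, then $\rho^{-|\beta|}|\partial^\beta m|\les2^{nk}e^{-c4^ks}$. So \eqref{eq:weighted} follows from \eqref{eq:leib} and Plancherel's theorem.
\end{proof}

\begin{lemma}[Change of radius]\label{lem:amal}
Let $2\le r\le q\le\infty$ and $\rho\les\rho'$. Then
\begin{align}
\|f\|_{q,\rho}&\les\rho^{1-\frac3r}\|f\|_r,\label{eq:emb}\\
\|f\|_{q,\rho'}&\les(\rho'/\rho)^{1-\frac3r}\|f\|_{r,\rho},\label{eq:scale}\\
\|f\|_{q,\rho}&\les\rho^{-\frac12-\frac3q}\big\|\,\|w_{y,\rho}^2f\|_2\big\|_{L^q_y}.\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
We have $\|f\|_{q,\rho}^2=\rho^{-1-6/q}\|w_\rho^2*|f|^2\|_{q/2}$. By Young's inequality, convolution with $w_\rho^2$ maps $L^{r/2}$ to $L^{q/2}$ with norm $O(\rho^{3+6/q-6/r})$. This gives \eqref{eq:emb}. Restricting the convolution integrals to a ball of radius $\rho$, we see that
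\[
w_{\rho'}^2\les\rho^{-3}\,w_{\rho'}^2*w_\rho^2,\qquad w_\rho^2\les\rho^{-3}\,w_\rho^2*w_\rho^4.
\]
Young's inequality now gives \eqref{eq:scale} and \eqref{eq:square}.
\end{proof}

Applied to $f=\|F\|_{L^2_t(I)}$, the lemma gives the same inequalities for the norms $\|F\|_{q,\rho,I}$.

Fix $q\ge3$. For a divergence-free field $u$ with $u_k\in H^1_{\rm loc}((0,\infty);\cH)$, define
\begin{equation}\label{eq:block}
[u]_{k,t}=\|u_k(t)\|_{q,\rho_k(t)}+|I_k(t)|^{1/2}\|Lu_k\|_{q,\rho_k(t),I_k(t)}.
\end{equation}

\begin{proposition}[Local smoothing estimates]\label{prop:LS}
For $k\in\Z$ and $t>0$,
\begin{align}
\|u_k(t)\|_\infty&\les2^k(1+\Om t)^{1/2}[u]_{k,t},\label{eq:Linf}\\
\sup_x\|u_k(\cdot,x)\|_{L^2(I_k(t))}&\les2^k\sqrt t\,[u]_{k,t}.\label{eq:LinfL2}
\end{align}
Assume either that $j\le k$ and $r=q$, or that $k-2\le j\le k$ and $r=\max(\frac q2,3)$. Then
\begin{equation}\label{eq:bil}
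\big\|\,|u_j|\,|v_k|\,\big\|_{r,\rho_k(t),I_k(t)}\les2^j\sqrt t\,[u]_{j,t}[v]_{k,t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho_k=\rho_k(t)$ and $I_k=I_k(t)$, and put
\[
N_k^u(y)=\|w_{y,\rho_k}u_k(t)\|_2+\int_{I_k}\|w_{y,\rho_k}Lu_k(s)\|_2\,ds.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:scale},
\begin{equation}\label{eq:N}
\|N_k^u\|_{\tilde q}\les\rho_k^{\frac12+\frac3{\tilde q}}[u]_{k,t},\qquad q\le\tilde q\le\infty.
\end{equation}
From \eqref{eq:point} with $s=0$ and Bernstein's inequality we get $|u_k(t,y)|\les2^{3k/2}N_k^u(y)$. This proves \eqref{eq:Linf}.

For $s\in I_k$, Duhamel's formula gives
\[
|u_k(s)|\le|W(s-t)u_k(t)|+\int_{I_k}|W(s-s')Lu_k(s')|\,ds'.
\]
All the time differences are at most $t$, so \eqref{eq:point} applies with $\rho=\rho_k$. Thus, on $I_k\times\R^3$, the function $w_{y,\rho_k}|u_k|$ is dominated by a superposition of functions $|e^{\pm i\Omega s\omega(D)}h|$. Here each $h$ is independent of $s$ and has Fourier support in $A_k$, and the norms $\|h\|_2$ have total $O(N_k^u(y))$. The same holds for $u_j$ on $I_j\supset I_k$, and for $v_k$. Note also that
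\begin{equation}\label{eq:cancel}
2^{3j/2}\min(t,\Om^{-1})^{1/2}\les2^j\sqrt t\,\rho_j^{-1/2}.
\end{equation}

Now \eqref{eq:glin} at the point $x=y$, together with \eqref{eq:N} and \eqref{eq:cancel}, gives \eqref{eq:LinfL2}. Since $w_{y,\rho_k}\le w_{y,\rho_j}$, Minkowski's inequality and \eqref{eq:gbil} give
\[
\big\|w_{y,\rho_k}^2|u_j||v_k|\big\|_{L^2(I_k\times\R^3)}\les2^j\sqrt t\,\rho_j^{-1/2}N_j^u(y)N_k^v(y).
\]
Define $\tilde q\in[q,\infty]$ by $\frac1r=\frac1q+\frac1{\tilde q}$. By \eqref{eq:square}, H\"older's inequality in $y$ and \eqref{eq:N}, we obtain \eqref{eq:bil} with the extra factor $(\rho_j/\rho_k)^{3/\tilde q}=2^{3(k-j)/\tilde q}$. This factor is bounded in both cases.
\end{proof}

In the same way, \eqref{eq:LS} follows from \eqref{eq:point}, \eqref{eq:glin}, \eqref{eq:cancel} and \eqref{eq:emb}.

\section{Estimates in the resolution space}\label{sec:X}

Throughout this section we assume
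\begin{equation}\label{eq:cond}
3\le q<9,\qquad 0\le\sigma<\frac3q,
\end{equation}
and we put $\phi(\tau)=\min(\tau^{-\sigma/2},\tau^{-3/2})$. Since $\sigma<1$,
\begin{equation}\label{eq:sum}
\sum_{j\le k}2^j\sqrt t\,\phi(4^jt)\les\min(4^kt,1)^{\frac{1-\sigma}2}.
\end{equation}
The resolution space $X=X_{q,\sigma}$ consists of the real divergence-free fields $u=\sum_ku_k$ on $(0,\infty)\times\R^3$ such that $u_k\in H^1_{\rm loc}((0,\infty);\cH)$ and
\[
\|u\|_X=\sup_{k\in\Z,\ t>0}\frac{[u]_{k,t}}{\phi(4^kt)}<\infty.
\]

By \eqref{eq:Linf},
\begin{equation}\label{eq:blockinf}
\|u_k(t)\|_\infty\les\big(t^{-1/2}+\Om^{1/2}\big)\,2^k\sqrt t\,\phi(4^kt)\|u\|_X.
\end{equation}
The interval $[t,2t]$ is covered by $O(1+4^kt)$ intervals $I_k(s)$ with $s\in[t,2t]$. So \eqref{eq:LinfL2} gives
\[
\sup_x\|u_k(\cdot,x)\|_{L^2(t,2t)}\les(1+4^kt)^{1/2}\,2^k\sqrt t\,\phi(4^kt)\|u\|_X.
\]
Both bounds are summable in $k$. Hence $\sum_ku_k(t)$ converges absolutely in $L^\infty$, and
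\begin{equation}\label{eq:Xbounds}
\|u(t)\|_\infty\les\big(t^{-1/2}+\Om^{1/2}\big)\|u\|_X,\qquad\sup_x\|u(\cdot,x)\|_{L^2(t,2t)}\les\|u\|_X.
\end{equation}
The blocks of a Cauchy sequence in $X$ converge in $H^1_{\rm loc}((0,\infty);\cH)$. Together with \eqref{eq:blockinf} and Fatou's lemma, this shows that $X$ is complete.

\subsection{Estimates for the linear flow}

\begin{proposition}\label{prop:lin}
Let $2\le p\le q$ and $\alpha\ge\max(1-\frac3p,-\frac\sigma2)$. Then
\[
[G(\cdot)u_0]_{k,t}\les\phi(4^kt)\,2^{k(\frac3p-1)}(1+\Om4^{-k})^\alpha\|\hP_ku_0\|_p.
\]
In particular, $\|G(\cdot)u_0\|_X\les\|u_0\|_{\Y_{p,\alpha}}$.
\end{proposition}

\begin{proof}
Put $\tau=4^kt$. We have $LG(t)u_0=\Delta G(t)u_0$ and $4^k|I_k(t)|\le1$. Hence \eqref{eq:weighted} and \eqref{eq:emb} give
\[
[G(\cdot)u_0]_{k,t}\les e^{-c\tau}\|\hP_ku_0\|_{q,\rho_k(t)}\les e^{-c\tau}2^{k(\frac3p-1)}(1+\Om t)^\alpha\|\hP_ku_0\|_p.
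\]
The quotient $(1+\Om t)/(1+\Om4^{-k})$ lies between $1$ and $\tau$, and $e^{-c\tau}\max(1,\tau^\alpha)\les\phi(\tau)$.
\end{proof}

\subsection{Estimates for the nonlinear term}

\begin{proposition}\label{prop:bil}
Assume \eqref{eq:cond}. Then $\|B(u,v)\|_X\le C_0\|u\|_X\|v\|_X$, where $C_0$ depends only on $q$ and $\sigma$.
\end{proposition}

\begin{proof}
Let $\|u\|_X=\|v\|_X=1$. Fix $m\in\Z$ and $t>0$, and write
\[
\rho=\rho_m(t),\qquad I=I_m(t),\qquad\tau=4^mt,\qquad B_m=\hP_mB(u,v).
\]
Since $(1+\tau)^{-3/2}\le\phi(\tau)$, it suffices to show that $[B(u,v)]_{m,t}\les(1+\tau)^{-3/2}$.

{\bf Step 1.} \emph{Decomposition.} By considering Fourier supports, we have
\[
\hP_m(u\otimes v)=\sum_{k\ge m-3}\hP_mF_k,\qquad F_k=\sum_{j\le k}u_j\otimes v_k+\sum_{j<k}u_k\otimes v_j,
\]
where for $k>m+3$ we keep only the terms with $j\ge k-2$.

Put $\gamma=\max(0,1-\frac6q)$. By \eqref{eq:cond} we have $\gamma<\frac13$ and $\sigma<1-\gamma$. So we can fix $b$ with
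\begin{equation}\label{eq:b}
\max\Big(\sigma,\frac{1+\gamma}2\Big)<b<1-\gamma.
\end{equation}
This is the only place where $q<9$ is used. Define
\[
(r_k,\gamma_k,b_k)=
\begin{cases}
(q,\ 1-\frac3q,\ \sigma),&|k-m|\le3,\\
(\max(\frac q2,3),\ \gamma,\ b),&k>m+3.
\end{cases}
\]
In both cases $\gamma_k=1-3/r_k\ge0$ and $\gamma_k+b_k<1$.

{\bf Step 2.} \emph{The forcing on one interval.} Let $0<s\le2t$ and $J=I_k(s)$, so that $4^k|J|=\min(4^ks,1)$. By \eqref{eq:bil} and \eqref{eq:sum},
\[
\|F_k\|_{r_k,\rho_k(s),J}\les\min(4^ks,1)^{\frac{1-\sigma}2}\phi(4^ks)=2^k|J|^{1/2}\min\big((4^ks)^{-\sigma},(4^ks)^{-3/2}\big).
\]
Since $\sigma\le b_k\le\frac32$, the last minimum is at most a constant times
\[
4^{-(k-m)b_k}\min\big((4^ms)^{-b_k},(4^ms)^{-3/2}\big).
\]
Moreover $1\les\rho/\rho_k(s)\les2^{k-m}t/s$. By \eqref{eq:scale}, passing to the exponent $q$ and the radius $\rho$ costs the factor $(2^{k-m}t/s)^{\gamma_k}$. With $\kappa=2b-1-\gamma>0$, we obtain
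\begin{equation}\label{eq:Fk}
\|F_k\|_{q,\rho,J}\les2^{-\kappa(k-m)}\,2^m|J|^{1/2}H_k(s),
\end{equation}
where
\[
H_k(s)=(t/s)^{\gamma_k}\min\big((4^ms)^{-b_k},(4^ms)^{-3/2}\big).
\]

{\bf Step 3.} \emph{The estimate of $B_m$.} For each $k$, partition $(0,\infty)$ into the intervals $J_n=I_k(s_n)$, where $s_n=2^n4^{-k}$ for $n\le0$ and $s_n=(n+1)4^{-k}$ for $n\ge0$. We have $4^m|J_n|\les1$, and $H_k$ varies by a bounded factor on $J_n$.

Let $t'\in[t,2t]$. For each centre $y$, apply \eqref{eq:weighted} and then the Cauchy-Schwarz inequality on each $J_n$. Taking the $L^q_y$ norm and using \eqref{eq:Fk}, we get
\begin{align*}
\|B_m(t')\|_{q,\rho}&\les\sum_{k\ge m-3}\ \sum_{s_n<t'}2^me^{-c4^m(t'-s_n)}|J_n|^{1/2}\|F_k\|_{q,\rho,J_n}\\
&\les\sum_{k\ge m-3}2^{-\kappa(k-m)}\int_0^{2t'}4^me^{-c4^m|t'-s|}H_k(s)\,ds.
\end{align*}
The integral converges at $s=0$ because $\gamma_k+b_k<1$. If $\tau\le1$, it is $O(\tau^{1-b_k})=O(1)$. If $\tau\ge1$, the region $s\le t'/2$ contributes $O(\tau e^{-c\tau/2})$, and the rest contributes $O(\tau^{-3/2})$. Therefore
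\begin{equation}\label{eq:Bm}
\sup_{t\le t'\le2t}\|B_m(t')\|_{q,\rho}\les(1+\tau)^{-3/2}.
\end{equation}
Since $\|\cdot\|_{\infty,\rho,J}\les\|\cdot\|_{q,\rho,J}$, the same sum shows that the integral defining $B_m$ converges absolutely in $\cH$.

{\bf Step 4.} \emph{The estimate of $LB_m$.} We have
\[
LB_m=\Delta B_m-\sum_{k\ge m-3}\PP\Div\hP_mF_k.
\]
By \eqref{eq:weighted}, Minkowski's inequality and \eqref{eq:Bm},
\[
|I|^{1/2}\|\Delta B_m\|_{q,\rho,I}\les4^m|I|\sup_{t'\in I}\|B_m(t')\|_{q,\rho}\les(1+\tau)^{-3/2}.
\]
For each $k\ge m-3$, the intervals $J_n$ that meet $I$ have $s_n\in[t/2,2t]$ and total length $O(|I|)$. The triangle inequality in $L^{q/2}$ gives $\|F_k\|_{q,\rho,I}^2\le\sum_n\|F_k\|_{q,\rho,J_n}^2$, where the sum is over these intervals. Hence \eqref{eq:weighted} and \eqref{eq:Fk} yield
\[
|I|^{1/2}\|\PP\Div\hP_mF_k\|_{q,\rho,I}\les2^{-\kappa(k-m)}\min(\tau,1)H_k(t)\les2^{-\kappa(k-m)}(1+\tau)^{-3/2}.
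\]
Summing over $k$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Assume \eqref{eq:cond}, and suppose that
\begin{equation}\label{eq:small}
\|G(\cdot)u_0\|_X\le\frac1{8C_0}.
\end{equation}
By Proposition \ref{prop:bil}, the map $u\mapsto G(\cdot)u_0+B(u,u)$ is a contraction, with constant $\frac12$, of the ball of radius $1/(4C_0)$ in $X$. Its fixed point $u$ is the limit of the Picard iterates. For two data satisfying \eqref{eq:small},
\begin{equation}\label{eq:lip}
\|u\|_X\le2\|G(\cdot)u_0\|_X,\qquad\|u-\tilde u\|_X\le2\|G(\cdot)(u_0-\tilde u_0)\|_X.
\end{equation}

We check that $u$ is smooth. The $L^1$ norm of a kernel is bounded by the $H^2$ norm of its symbol. After rescaling, this gives
\begin{equation}\label{eq:crude}
\|G(t)\hP_kf\|_\infty\les(1+\Om t)^2e^{-c4^kt}\|\hP_kf\|_\infty.
\end{equation}
By \eqref{eq:blockinf}, $u(t)$ is bounded in the H\"older space $C^{1/2}$, locally uniformly in $t>0$. If this holds for $C^{n+1/2}$, then it also holds for $u\otimes u$. Duhamel's formula from a positive time and \eqref{eq:crude} then give it for $C^{n+3/2}$. So $u$ is smooth in $x$. Smoothness in $t$ follows from the equation, because $\sum_k\|u_k(t)\|_\infty$ is locally bounded and $\cR$, $\PP$ are bounded on each block.

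\begin{proof}[Proof of Theorem \ref{thm2}]
In case (a), take $q=\max(p,3)$ and $\sigma=\max(0,-2\alpha)$. If $p\le3$, then $\sigma<1=3/q$. If $p>3$, then $\sigma=0$. So \eqref{eq:cond} holds, and Proposition \ref{prop:lin} gives $\|G(\cdot)u_0\|_X\les\varepsilon$.

In case (b), take $q=p$ and $\sigma=0$. Apply Proposition \ref{prop:lin} with the exponents $(3,0)$ when $4^k\le\Om$, and with $(p,1-\frac3p)$ otherwise. Again $\|G(\cdot)u_0\|_X\les\varepsilon$.

In both cases \eqref{eq:small} holds for small $\delta$, and \eqref{eq:bounds} follows from \eqref{eq:Xbounds} and \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $q=3$ and $\sigma=\frac12$. Proposition \ref{prop:lin}, with $(p,\alpha)=(3,0)$ and $(2,-\frac14)$, gives
\begin{equation}\label{eq:two}
\|G(\cdot)f\|_X\les\|f\|_3,\qquad\|G(\cdot)f\|_X\les\Om^{-1/4}\|f\|_{\dot H^1}.
\end{equation}
Thus \eqref{eq:small} holds for all $\Omega$ if $\|u_0\|_3$ is small. An arbitrary $u_0\in L^3$ is the sum of a field that is small in $L^3$ and a divergence-free field in $C_c^\infty$. So it satisfies \eqref{eq:small} when $\Om$ is large.

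In either case, let $u\in X$ be the fixed point and let $u^K$ be the Kato solution. They are limits of the same Picard iterates, so they agree on some interval $(0,t_0]$. Both are bounded on compact subintervals of $[t_0,T^*)$. Summing \eqref{eq:crude} over $k$ gives
\[
\|G(t)\Div F\|_\infty\les t^{-1/2}(1+\Om t)^2\|F\|_\infty.
\]
The singular Gronwall inequality therefore shows that $u=u^K$ on $[t_0,T^*)$. By \eqref{eq:Xbounds}, we conclude that $T^*=\infty$. For small data, \eqref{eq:bounds} follows from \eqref{eq:Xbounds}, \eqref{eq:lip} and \eqref{eq:two}.

It remains to prove the decay. Suppose first that $u_0\in C_c^\infty$. The energy inequality, Bernstein's inequality and \eqref{eq:blockinf} give, for $t\ge1$,
\[
\|u(t)\|_\infty\le C(u_0,\Omega)\sum_k\min\big(2^{3k/2},(4^kt)^{-1}\big),
\]
which tends to zero. By \eqref{eq:Xbounds}, \eqref{eq:lip} and \eqref{eq:two}, the solution map is continuous from a small ball of $L^3$ to $L^\infty([1,\infty)\times\R^3)$. The general case follows by density.
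\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $\Omega=1$. Let $U$ be a divergence-free field, smooth in time with values in $H^\infty$, such that $U(0)=u_0$. Put
\[
\cN(U)=(L-\Delta)U+\PP(U\cdot\nabla U).
\]
Since $\cR$ is skew-adjoint, the energy estimate for $u-U$ gives
\begin{equation}\label{eq:energy}
\|u(T)-U(T)\|_2\le\exp\Big(\int_0^T\|\nabla U\|_\infty dt\Big)\int_0^T\|\cN(U)\|_2\,dt,\qquad T<T^*.
\end{equation}
We may always assume that $T^*=\infty$. In part (1) this follows from Theorem \ref{thm1}, and in parts (2) and (3) we have $\mathcal M(u_0)=\infty$ otherwise.

We fix an amplitude $A>0$, set $T=\lambda^{-2}$, and let $\lambda\to0$. Constants written $C_A$ may depend on $A$, and all other constants are independent of $A$. No constant depends on $\lambda$. Let $D_\lambda=\{|x|\le1/\lambda\}$.

\subsection{Focusing of low frequencies}

A direct computation gives
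\[
\det\nabla^2\omega(\xi)=(\xi_1^2+\xi_2^2)\,\xi_3\,|\xi|^{-9}.
\]
Fix a real scalar function $\varphi\ne0$ such that $\widehat\varphi$ is smooth and compactly supported in the part of $\{1<|\xi|<2\}$ where this determinant is nonzero. Put $g=e^{-iT\omega(D)}\varphi$, which is real because $\omega$ is odd. The field
\[
V(t,x)=A\big[e^{\lambda^2t\Delta}W(t)(e_3\partial_3g)\big](\lambda x)
\]
solves $(L-\Delta)V=0$. Its two components carry the phases $(t-T)\omega$ and $-(t+T)\omega$. By stationary phase and Plancherel's theorem, for $0\le t\le T$ and $n=0,1$,
\begin{equation}\label{eq:V}
\|\nabla^nV(t)\|_\infty\les A\lambda^n(1+T-t)^{-3/2},\qquad\|V(t)\|_{H^1}\les A\lambda^{-3/2}.
\end{equation}
Similarly $\|g\|_\infty\les\lambda^3$. Interpolation with the $L^2$ bounds gives, for $2\le p\le\infty$,
\begin{equation}\label{eq:V0}
\|V(0)\|_p\les A\lambda^{3-\frac9p},\qquad\|g(\lambda\,\cdot)\|_p\les\lambda^{3-\frac9p}.
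\end{equation}
The second component of $V$ is $O(A\lambda^3)$ in $L^\infty$. So for each fixed $s\ge0$, uniformly in $x$,
\begin{equation}\label{eq:profile}
V(T-s,x/\lambda)\to A\,e^{-is\omega(D)}\Theta(x)\quad\text{as }\lambda\to0,\qquad\Theta=e^\Delta\Pi_+(e_3\partial_3\varphi).
\end{equation}
We have $\Theta\ne0$, because $|\Pi_+(\xi)e_3|^2=(\xi_1^2+\xi_2^2)/(2|\xi|^2)$. Since $\Theta$ is analytic, it does not vanish identically on the unit ball.

Take $u_0=V(0)$ and $U=V$. By \eqref{eq:V},
\[
\int_0^T\|\nabla V\|_\infty dt\les A\lambda,\qquad\int_0^T\|\cN(V)\|_2\,dt\les A^2\lambda^{-1/2}.
\]
For small $\lambda$, \eqref{eq:energy} and \eqref{eq:profile} give $\|u(T)\|_{L^2(D_\lambda)}\ge cA\lambda^{-3/2}$. By H\"older's inequality,
\[
\|u(T)\|_\infty\ge cA,\qquad\|u(T)\|_3\ge cA\sqrt T.
\]
On the other hand, \eqref{eq:V0} gives
\[
\|u_0\|_3\les A,\qquad\|u_0\|_{\Y_{p,\alpha}}\les A\lambda^{2(1-\frac3p-\alpha)}.
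\]
Taking $A$ to be a small multiple of $\varepsilon$ proves part (1). Taking $A$ large and then $\lambda$ small proves part (2).

\subsection{Focusing generated by high frequencies}

For part (3), we produce the wave $V$ from the quadratic interaction of an oscillating datum. Let $A\ge1$; constants may now depend on $K$. Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and Fourier support in the unit ball. Define
\[
a=a_1+a_2,\qquad a_1(x)=A\lambda\,\chi(\lambda^3x/A),\qquad a_2(x)=-2K^2\lambda^{-2}g(\lambda x),
\]
and let $u_0=\PP\big(a\cos(Kx_1)e_3\big)$. The function $\widehat a$ is supported in $\{|\xi|\le2\lambda\}$, so $u_0$ has the required Fourier support. By \eqref{eq:V0},
\begin{equation}\label{eq:a}
\|u_0\|_p\les\|a\|_p\le C_A\lambda^{1-\frac9p},\qquad2\le p\le\infty.
\end{equation}
This tends to zero when $p>9$.

{\bf Step 1.} \emph{The linear flow.} Let $z=G(t)u_0$. At $\xi=\pm Ke_1$, the symbol of $G(t)$ maps $e_3$ to $e^{-K^2t}e_3$. Its value at $\pm Ke_1+\lambda\eta$ differs from its value at $\pm Ke_1$ by $O(\lambda e^{-t})$ in $C^2(\{|\eta|\le3\})$. Hence, for $2\le r\le\infty$,
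\begin{equation}\label{eq:z}
z=e^{-K^2t}a\cos(Kx_1)e_3+z',\qquad\|z'\|_{W^{1,r}}\les\lambda e^{-t}\|a\|_r.
\end{equation}
The main term points in the direction $e_3$, and $\|\partial_3a\|_r\les\lambda\|a\|_r$. Therefore
\begin{equation}\label{eq:zz}
\|z\|_{W^{1,\infty}}\le C_A\lambda e^{-t},\qquad\|z\cdot\nabla z\|_r\les\lambda e^{-t}\|a\|_\infty\|a\|_r.
\end{equation}

{\bf Step 2.} \emph{The quadratic term.} Write $z\otimes z=Q^\ell+Q^h$. Here $Q^\ell$ has frequencies within $4\lambda$ of the origin, and $Q^h$ has frequencies within $4\lambda$ of $\pm2Ke_1$. Put
\[
Y^h(t)=-\int_0^tG(t-s)\Div Q^h(s)\,ds.
\]
The field $\Div Q^h$ is obtained from $z\cdot\nabla z$ by a fixed smooth frequency cutoff. On its frequencies, $G(t)$ is $O(e^{-2t})$ on every $L^r$. So \eqref{eq:a} and \eqref{eq:zz} give
\begin{equation}\label{eq:Yh}
\|Y^h\|_{H^1}\le C_A\lambda^{-3/2}e^{-t},\qquad\|\nabla Y^h\|_\infty\le C_A\lambda^3e^{-t}.
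\end{equation}

By \eqref{eq:z}, the difference $Q^\ell-\frac12e^{-2K^2t}a^2e_3\otimes e_3$ is $O(\lambda e^{-t}\|a\|_4^2)$ in $L^2$. The divergence gains another factor $\lambda$, so
\[
\big\|\Div Q^\ell-e^{-2K^2t}(a\,\partial_3a)e_3\big\|_2\le C_A\lambda^{-1/2}e^{-t}.
\]
We expand
\[
a\,\partial_3a=A\lambda\,\partial_3a_2+(a_1-A\lambda)\partial_3a_2+a_2\partial_3a_2+a\,\partial_3a_1.
\]
The first term satisfies $\PP(e_3A\lambda\,\partial_3a_2)=-2K^2V(0)$. For the other terms we use \eqref{eq:a} and the bounds
\begin{gather*}
|a_1-A\lambda|\les\lambda^4|x|,\qquad\|\partial_3a_1\|_\infty\les\lambda^4,\qquad\|a_2\|_\infty\les\lambda,\\
\|\partial_3a_2\|_2\les\lambda^{-5/2},\qquad\big\||x|\partial_3a_2\big\|_2\les\lambda^{-11/2}.
\end{gather*}
The last of these follows from $\||x|\partial_3g\|_2\les T$, which is a consequence of Plancherel's theorem. The constants in these five bounds are independent of $A$. We obtain
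\begin{equation}\label{eq:Ql}
\big\|\PP\Div Q^\ell+2K^2e^{-2K^2t}V(0)\big\|_2\le\big(C\lambda^{-3/2}+C_A\lambda^{-1/2}\big)e^{-t}.
\end{equation}

{\bf Step 3.} \emph{The approximate solution.} The field
\[
Y^\ell(t)=\int_0^t2K^2e^{-2K^2s}V(t-s)\,ds
\]
solves $(L-\Delta)Y^\ell=2K^2e^{-2K^2t}V(0)$ with $Y^\ell(0)=0$. Put $Y=Y^\ell+Y^h$ and $U=z+Y$. Then $U(0)=u_0$, and
\[
\cN(U)=\PP\Div Q^\ell+2K^2e^{-2K^2t}V(0)+\PP\big(z\cdot\nabla Y+Y\cdot\nabla z+Y\cdot\nabla Y\big).
\]
By \eqref{eq:V}, \eqref{eq:zz} and \eqref{eq:Yh},
\[
\sup_{t\le T}\|Y\|_{H^1}\le C_A\lambda^{-3/2},\qquad\int_0^T\big(\|z\|_{W^{1,\infty}}+\|\nabla Y\|_\infty\big)dt\le C_A\lambda.
\]
Combining these bounds with \eqref{eq:Ql} and \eqref{eq:energy}, we get
\[
\|u(T)-U(T)\|_2\le C\lambda^{-3/2}
\]
for small $\lambda$, with $C$ independent of $A$.

At time $T$, the fields $z$ and $Y^h$ are exponentially small in $L^2$. By \eqref{eq:profile} and dominated convergence, uniformly in $x$,
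\[
Y^\ell(T,x/\lambda)\to A\,\frac{2K^2}{2K^2+i\omega(D)}\Theta(x).
\]
The limit is $A$ times a fixed nonzero analytic function. Hence $\|u(T)\|_{L^2(D_\lambda)}\ge(cA-C)\lambda^{-3/2}$ for small $\lambda$, and so $\mathcal M(u_0)\ge c'A-C'$. In view of \eqref{eq:a}, taking $A$ large and then $\lambda$ small proves part (3). \qed

\begin{thebibliography}{99}

\bibitem{Cannone} M. Cannone, \emph{A generalization of a theorem by Kato on Navier-Stokes equations}, Rev. Mat. Iberoamericana 13 (1997), 515--541.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, \emph{Global well-posedness for the 3D rotating Navier-Stokes equations with highly oscillating initial data}, Pacific J. Math. 262 (2013), 263--283; arXiv:0910.3064.

\bibitem{CG} R. Chen and Z. Guo, \emph{Heat-wave semigroup estimates and the compressible Navier-Stokes equations}, arXiv:2611.22127.

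\bibitem{DPV} O. Dragi\v cevi\'c, S. Petermichl and A. Volberg, \emph{A rotation method which gives linear $L^p$ estimates for powers of the Ahlfors-Beurling operator}, J. Math. Pures Appl. 86 (2006), 492--509.

\bibitem{Fef} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973), 44--52.

\bibitem{GIMS} Y. Giga, K. Inui, A. Mahalov and J. Saal, \emph{Uniform global solvability of the rotating Navier-Stokes equations for nondecaying initial data}, Indiana Univ. Math. J. 57 (2008), 2775--2791.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang, \emph{Well-posedness and vanishing rotational limit for the rotating incompressible Navier-Stokes equations in hybrid Besov space}, arXiv:2606.04403.

\bibitem{HS} M. Hieber and Y. Shibata, \emph{The Fujita-Kato approach to the Navier-Stokes equations in the rotational framework}, Math. Z. 265 (2010), 481--491.

\bibitem{IT13} T. Iwabuchi and R. Takada, \emph{Global solutions for the Navier-Stokes equations in the rotational framework}, Math. Ann. 357 (2013), 727--741.

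\bibitem{IT14} T. Iwabuchi and R. Takada, \emph{Global well-posedness and ill-posedness for the Navier-Stokes equations with the Coriolis force in function spaces of Besov type}, J. Funct. Anal. 267 (2014), 1321--1337.

\bibitem{Kato} T. Kato, \emph{Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001), 22--35.

\bibitem{KLT1} Y. Koh, S. Lee and R. Takada, \emph{Strichartz estimates for the Euler equations in the rotational framework}, J. Differential Equations 256 (2014), 707--744.

\bibitem{KLT2} Y. Koh, S. Lee and R. Takada, \emph{Dispersive estimates for the Navier-Stokes equations in the rotational framework}, Adv. Differential Equations 19 (2014), 857--878.

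\bibitem{KY} P. Konieczny and T. Yoneda, \emph{On dispersive effect of the Coriolis force for the stationary Navier-Stokes equations}, J. Differential Equations 250 (2011), 3859--3873.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson-Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993), 65--130.

\end{thebibliography}

\end{document}
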